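\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\lh}{lh}

\begin{document}

\title[An Efimov space in the dual of a space without $\ell_1$]{A Banach space without $\ell_1$ whose dual ball contains an Efimov space}
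\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Haydon in the negative under each of the assumptions $\CH$, $\frakb=\frakc$, and $\Diamond(\fraks)$: there is a Banach space without copies of $\ell_1$ whose dual contains an infinite weak* compact set with no non-trivial convergent sequences. The space has density $\frakc$, and we prove in $\ZFC$ that this is optimal. Every Banach space of smaller density without copies of $\ell_1$ has a weak* sequentially compact dual ball, and is even a G\^ateaux differentiability space.
\end{abstract}

\maketitle

\section{Introduction}

Four classes of compact Hausdorff spaces appear in this paper. A compact space $K$ is called:
\begin{itemize}[itemsep=1mm]
\item \textit{Radon--Nikod\'ym} (\textit{RN}), if it is homeomorphic to a weak* compact subset of the dual of an Asplund space,
\item \textit{weakly Radon--Nikod\'ym} (\textit{WRN}), if it is homeomorphic to a weak* compact subset of the dual of a Banach space containing no isomorphic copy of $\ell_1$,
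\item \textit{sequentially compact}, if every sequence in $K$ has a convergent subsequence,
\item \textit{Efimov}, if it is infinite and contains neither a non-trivial convergent sequence nor a copy of $\beta\omega$.
\end{itemize}
The following implications hold:
\[
\begin{array}{ccc}
\text{RN}&\Longrightarrow&\text{WRN}\\
\Downarrow&&\Downarrow\\
\text{sequentially compact}&\Longrightarrow&\text{no copy of }\beta\omega
\end{array}
\]
For the left vertical arrow see Namioka \cite{Nam87}. The right one follows from a theorem of Talagrand \cite{Tal81}.

Hagler and Odell \cite{HO78} showed that a WRN compact space need not be sequentially compact (see also \cite{Hay80}). This leaves room for a weaker conclusion, which is the subject of the following question of Haydon (see \cite{AMP18}).

\begin{question*}
Let $X$ be a Banach space containing no copy of $\ell_1$. Does every infinite weak* compact subset of $X^*$ contain a non-trivial convergent sequence?
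\end{question*}

By the diagram, a counterexample is the same thing as a WRN Efimov space. To our knowledge, it is open whether Efimov spaces exist in $\ZFC$. They were constructed by Fedorchuk under the Continuum Hypothesis $\CH$ (see the survey \cite{Har07}) and by Dow and Shelah \cite{DS13} under $\frakb=\frakc$. Many of the known examples are Stone spaces of minimally generated Boolean algebras, but this alone does not make them WRN: Avil\'es, Mart\'inez-Cervantes, and Plebanek \cite{AMP18} proved that the two properties are incomparable. Their paper also answers Question positively for some subclasses of WRN spaces. We know of no earlier counterexample under any set-theoretic assumption.

Other positive answers come from bounds on the weight. An infinite compact space contains a non-trivial convergent sequence if its weight is below the splitting number $\fraks$ (Booth \cite{Boo74}) or below the covering number of the meager ideal (see Geschke \cite{Ges06}). For general compact spaces these cardinals cannot be replaced by $\frakc$. Indeed, Brech \cite{Bre06} found in the side-by-side Sacks model a compact space $K$ of weight $\omega_1<\frakc$ such that $C(K)$ is Grothendieck, and such a $K$ has no non-trivial convergent sequences. Manev, Sobota, and Zdomskyy \cite{MSZ26} recently showed that $C(K)$ may in addition have no strictly convex and no sequentially Kadets--Klee renorming.

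We give a consistent negative answer to Question and show that, for WRN spaces, the threshold is exactly $\frakc$.

\begin{maintheorem*}\leavevmode
\begin{enumerate}[(1),itemsep=1mm]
\item Assume $\CH$, or $\frakb=\frakc$, or $\Diamond(\fraks)$. Then there is a Banach space $X$ of density $\frakc$ which contains no copy of $\ell_1$ and whose dual contains an infinite weak* compact set without non-trivial convergent sequences.
\item In $\ZFC$, every WRN compact space of weight less than $\frakc$ is sequentially compact. In particular, Question has a positive answer for all spaces $X$ of density less than $\frakc$.
\end{enumerate}
\end{maintheorem*}

Thus a positive answer to Question is not provable in $\ZFC$, and it is false under Martin's axiom and under the Proper Forcing Axiom. We do not obtain a counterexample in $\ZFC$ alone, which would also solve Efimov's problem.

The proof of (2) resembles the main device of \cite{MSZ26}. There, each finite approximation carries a quantity, the oscillation of a norm, which can only drop when the approximation is refined. The finitely many nodes of a level of a Sacks fusion can therefore be treated one after another, and a single limit object serves all branches. We run a fusion on open sets, treat all \emph{sets} of nodes of each level, and use an ordinal rank in the spirit of Bourgain's $\ell_1$-index \cite{Bou80}. The treatment of sets of nodes goes back to Mycielski \cite{Myc64}. The outcome is a family of $\frakc$ many disjoint closed $G_\delta$-sets such that each vector of $X$ is constant on all but countably many of them (Theorem \ref{thm:fibers}). The same argument yields a differentiability theorem for convex functions (Theorem \ref{thm:gds}).

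Theorem \ref{thm:fibers} says that a counterexample has to be generated by functions each of which is non-constant on very few of those sets. For (1) we go to the extreme and attach each generator to a single node of a tree. Families of this kind are not new: they generate Koszmider's $T$-algebras \cite{Kos99}, which were used to build Efimov spaces in \cite{DP09,DP13,DS13}. The new point is that they contain no independent sequences (Lemma \ref{lem:tree}), so the Stone space of every $T$-algebra is WRN.

\section{Preliminaries}

Banach spaces are real, and subsets of dual spaces carry the weak* topology. We write $B_X$ for the closed unit ball of $X$, $d(X)$ for its density, and $w(K)$ for the weight of a compact space $K$. If $K\subseteq X^*$ is infinite and compact, then $w(K)=d(C(K))\le d(X)$. In particular, some subset of $X$ of size at most $w(K)$ separates the points of $K$. The Stone space of a Boolean algebra $\aA$ is denoted by $St(\aA)$.

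A \textit{node} is a function $t$ from an ordinal $\lh(t)$ into $2=\{0,1\}$. A \textit{tree} of nodes is a set of nodes closed under initial segments. A set $S\subseteq\omega$ \textit{splits} $N\subseteq\omega$ if both $N\cap S$ and $N\setminus S$ are infinite. The bounding number is denoted by $\frakb$.

\subsection{Independent sequences}

A finite or infinite sequence of pairs $(A_k^0,A_k^1)$ of disjoint sets is \textit{independent on} a set $U$ if
\[U\cap\bigcap_{k\in F}A_k^{\varepsilon(k)}\neq\emptyset\]
for every finite set $F$ of indices and every $\varepsilon\in 2^F$. We omit $U$ when it is the whole underlying space. A sequence of $\{0,1\}$-valued functions $g_k$ is \textit{independent} if the sequence of pairs $(g_k^{-1}(0),g_k^{-1}(1))$ is.

\begin{theorem}[Rosenthal \cite{Ros74}]\label{thm:ros}\leavevmode
\begin{enumerate}[(a),itemsep=1mm]
\item Let $H\subseteq X^*$ be bounded, let $p<q$, and let $x_k\in B_X$ for $k\in\omega$. If the pairs
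\[\big(\{x^*\in H\colon x^*(x_k)<p\},\ \{x^*\in H\colon x^*(x_k)>q\}\big)\]
form an independent sequence, then $\langle x_k\colon k\in\omega\rangle$ is equivalent to the unit vector basis of $\ell_1$.
\item Every infinite sequence of $\{0,1\}$-valued functions on a set has an infinite subsequence which is pointwise convergent or independent.
\end{enumerate}
\end{theorem}

We also need the following well-known form of the factorization theorem of Davis, Figiel, Johnson, and Pe\l czy\'nski.

\begin{theorem}[\cite{DFJP74}; see \cite{GM12}]\label{thm:dfjp}
Let $G$ be a subset of a Banach space $E$ such that every sequence in $G$ has a weakly Cauchy subsequence. Then there are a Banach space $X$ containing no copy of $\ell_1$ and a bounded operator $J\colon X\to E$ with $G\subseteq J[B_X]$.
\end{theorem}

Together they give a standard criterion, cf.\ \cite{AMP18,GM12}.

\begin{lemma}\label{lem:wrn}
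Let $\gG$ be a family of continuous $\{0,1\}$-valued functions separating the points of a compact space $K$. If $\gG$ contains no infinite independent sequence, then $K$ embeds into the dual of a Banach space $X$ which contains no copy of $\ell_1$ and satisfies $d(X)\le|\gG|+\omega$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:ros}(b) and dominated convergence, every sequence in $\gG$ has a subsequence which is weakly Cauchy in $C(K)$. Take $J\colon X\to C(K)$ from Theorem \ref{thm:dfjp}. Choose one preimage of each $g\in\gG$ and replace $X$ by the closed span of these preimages. The map $y\mapsto J^*\delta_y$ is then a continuous injection of $K$ into $X^*$.
\end{proof}

\subsection{A parametrized diamond}

The principle $\Diamond(\fraks)$ of Moore, Hru\v{s}\'ak, and D\v{z}amonja \cite{MHD04} is the following statement. For every $F\colon 2^{<\omega_1}\to[\omega]^\omega$ whose restriction to each $2^\alpha$ is Borel, there is $G\colon\omega_1\to[\omega]^\omega$ such that for every $f\in 2^{\omega_1}$ the set
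\[\{\alpha<\omega_1\colon G(\alpha)\text{ splits }F(f\rest\alpha)\}\]
is stationary. It follows from $\Diamond(\operatorname{non}(\mathcal M))$, so it holds after adding $\omega_1$ Cohen reals \cite{MHD04} and in the side-by-side Sacks model (see \cite[Section 5]{MSZ26}). In particular, it is compatible with arbitrarily large values of $\frakc$.

\section{Technical lemmas}

The first two subsections prepare part (2) of Main Theorem, and the third one prepares part (1). No additional axioms are used in this section.

\subsection{A rank for systems of open sets}\label{sec:rank}

Let $M$ be a topological space. A family $\pP$ of pairs of disjoint open subsets of $M$ is \textit{tame} if it contains no infinite independent sequence. A pair $(A^0,A^1)$ \textit{cuts} a set $U$ if both $A^0$ and $A^1$ meet $U$.

A \textit{system} is a family $\bU=\langle U_i\colon i\in I\rangle$ of non-empty open sets, where $I$ is finite and non-empty. We write $\bV\le\bU$ if $\bV$ is a system with the same index set and $V_i\subseteq U_i$ for all $i\in I$.

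Fix a tame family $\pP$. Let $R(\bU)$ be the set of all finite sequences in $\pP$ which are independent on every $U_i$. It contains the empty sequence, is closed under initial segments, and has no infinite branch. Hence the formula
\[r(\tau)=\sup\{r(\tau')+1\colon \tau'\in R(\bU)\text{ extends }\tau\text{ by one term}\}\]
defines an ordinal for every $\tau\in R(\bU)$. Put $\rho(\bU)=r(\emptyset)$. We call $\bU$ \textit{stable} (for $\pP$) if $\rho(\bV)=\rho(\bU)$ for all $\bV\le\bU$.

\begin{lemma}\label{lem:rank}
Let $\bU=\langle U_i\colon i\in I\rangle$ be a system.
\begin{enumerate}[(i),itemsep=1mm]
\item There is a stable system $\bV\le\bU$.
\item If $\bU$ is stable and $\bV\le\bU$, then $\bV$ is stable.
\item Let $\bV=\langle V_j\colon j\in J\rangle$ be a stable system, and let $\iota\colon I\times 2\to J$ be an injection such that $V_{\iota(i,e)}\subseteq U_i$ for all $i\in I$ and $e\in 2$. If some $(A^0,A^1)\in\pP$ cuts every $V_j$, then $\rho(\bV)<\rho(\bU)$.
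\end{enumerate}
\end{lemma}
\begin{proof}
If $\bV\le\bU$, then $R(\bV)\subseteq R(\bU)$ and so $\rho(\bV)\le\rho(\bU)$. Hence any $\bV\le\bU$ of least rank is stable, which proves (i). Item (ii) follows from the transitivity of $\le$.

For (iii), put $V'_{\iota(i,e)}=V_{\iota(i,e)}\cap A^e$, and put $V'_j=V_j$ for $j$ outside the range of $\iota$. All these sets are non-empty, so $\bV'\le\bV$ and $\rho(\bV')=\rho(\bV)$. Every $\tau\in R(\bV')$ is independent on each set $U_i\cap A^e$. Therefore $\langle(A^0,A^1)\rangle\cat\tau\in R(\bU)$. It follows that the one-term sequence $\langle(A^0,A^1)\rangle$ has rank at least $\rho(\bV')$ in $R(\bU)$, and so $\rho(\bU)>\rho(\bV')=\rho(\bV)$.
\end{proof}

\subsection{A fusion lemma}

The next lemma loosely resembles the forcing lemma in \cite[Section 3.3]{MSZ26}. There is no restriction on the size of the families $\pP_m$.

\begin{lemma}\label{lem:fusion}
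Let $M$ be a non-empty regular Hausdorff space without isolated points, and let $\pP_m$, $m\in\omega$, be tame families on $M$. There are non-empty open sets $U_\sigma$, $\sigma\in 2^{<\omega}$, such that:
\begin{enumerate}[(a),itemsep=1mm]
\item $\overline{U_{\sigma\cat0}}$ and $\overline{U_{\sigma\cat1}}$ are disjoint subsets of $U_\sigma$,
\item for every $P\in\bigcup_m\pP_m$ the set
\[Z(P)=\{z\in 2^\omega\colon P\text{ cuts }U_{z\rest n}\text{ for all }n\in\omega\}\]
is countable.
\end{enumerate}
If $M$ is a metric space, we may also require that $\operatorname{diam}U_\sigma\le 2^{-n}$ for all $n\ge1$ and $\sigma\in2^n$.
\end{lemma}
\begin{proof}
Put $U_\emptyset=M$. Let $n\ge1$ and suppose that level $n-1$ has been constructed. Since $M$ is regular and has no isolated points, we can choose provisional sets $U_\sigma$, $\sigma\in 2^n$, satisfying (a) and, in the metric case, the condition on diameters.

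List the finitely many pairs $(m,I)$ with $m\le n$ and $\emptyset\ne I\subseteq 2^n$, and treat them in turn. At the turn of $(m,I)$, use Lemma \ref{lem:rank}(i) to shrink the sets $U_\sigma$, $\sigma\in I$, so that they form a system stable for $\pP_m$. By Lemma \ref{lem:rank}(ii), later turns do not spoil this. After the last turn we have:
\[\tag{$*$}\langle U_\sigma\colon\sigma\in I\rangle\text{ is stable for }\pP_m\text{ whenever }m\le n\text{ and }\emptyset\neq I\subseteq 2^n.\]
This completes level $n$.

To check (b), fix $P\in\pP_m$. The set $Z(P)$ is closed. If it is uncountable, then it contains a non-empty perfect set $Q$. Let $\rho$ be the rank associated with $\pP_m$, and put
\[Q_n=\{z\rest n\colon z\in Q\},\qquad \rho_n=\rho\big(\langle U_\sigma\colon\sigma\in Q_n\rangle\big).\]
Given $n$, choose $n'>\max(n,m)$ such that every element of $Q_n$ has at least two extensions in $Q_{n'}$. The system $\langle U_\sigma\colon\sigma\in Q_{n'}\rangle$ is stable by $(*)$, and $P$ cuts each of its members. Lemma \ref{lem:rank}(iii) gives $\rho_{n'}<\rho_n$. Iterating, we obtain an infinite strictly decreasing sequence of ordinals, which is impossible.
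\end{proof}

\subsection{Tree-like families of functions}

Let $K$ be a compact space, let $T$ be a tree of nodes, and let $g_t\colon K\to 2$ be continuous for each $t\in T$. Suppose that $x\in K$ and that $s$ is a node whose proper initial segments belong to $T$. Let $\Delta(x,s)$ be the least $\beta<\lh(s)$ such that $g_{s\rest\beta}(x)\ne s(\beta)$. If there is no such $\beta$, let $\Delta(x,s)=\lh(s)$.

\begin{definition}
The family $\langle g_t\colon t\in T\rangle$ is \textit{tree-like} if, for all $t\in T$ and $\beta<\lh(t)$, the function $g_t$ is constant on $\{x\in K\colon\Delta(x,t)=\beta\}$.
\end{definition}

\begin{lemma}\label{lem:tree}
A tree-like family contains no infinite independent sequence.
\end{lemma}
\begin{proof}
Suppose that it contains one. Its terms are distinct, so their indices form an infinite set $S_0\subseteq T$.

We first pass to a convenient subset. Given an infinite set $S_j$, let $r_j$ be the longest common initial segment of its members. For some $i\in2$, the set $S_{j+1}$ of all members of $S_j$ extending $r_j\cat i$ is infinite. By the maximality of $r_j$, we can pick $s_j\in S_j\setminus S_{j+1}$. The nodes $r_j$ strictly increase. Their union $s$ has limit length, its proper initial segments are in $T$, and $r_j$ is the longest common initial segment of $s_j$ and $s$.

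The sequence $\langle g_{s_j}\colon j\in\omega\rangle$ is independent, so by compactness it defines a continuous surjection $\Phi\colon K\to2^\omega$. By Zorn's lemma there is a minimal closed set $F\subseteq K$ with $\Phi[F]=2^\omega$. If $U$ is a non-empty relatively open subset of $F$, then $\Phi[U]$ contains the non-empty open set $2^\omega\setminus\Phi[F\setminus U]$. Consequently,
\[\tag{$**$}g_{s_j}\text{ is non-constant on }U\text{ for all but finitely many }j.\]
Let $\beta=\min\{\Delta(x,s)\colon x\in F\}$.

Assume that $\beta<\lh(s)$. The set $U=\{x\in F\colon g_{s\rest\beta}(x)\neq s(\beta)\}$ is non-empty and open in $F$, and $\Delta(x,s)=\beta$ for all $x\in U$. For large $j$ we have $\lh(r_j)>\beta$, and then $\Delta(x,s_j)=\beta<\lh(s_j)$ for all $x\in U$. So $g_{s_j}$ is constant on $U$ for large $j$, contrary to $(**)$.

Assume now that $\beta=\lh(s)$, and fix $j$. If $s_j=r_j$, then $g_{s_j}$ equals $s(\lh(r_j))$ on $F$. Otherwise $s_j$ and $s$ first differ at $\lh(r_j)$, so $\Delta(x,s_j)=\lh(r_j)<\lh(s_j)$ for all $x\in F$. In both cases $g_{s_j}$ is constant on $F$, which contradicts $(**)$ for $U=F$.
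\end{proof}

\section{Main results}

We begin with the $\ZFC$ results. The first one holds for spaces of any density.

\begin{theorem}\label{thm:fibers}
Let $X$ be a Banach space containing no copy of $\ell_1$, and let $K\subseteq X^*$ be a non-empty compact set without isolated points. There are pairwise disjoint non-empty closed $G_\delta$-subsets $K_z$, $z\in 2^\omega$, of $K$ such that every $x\in X$ is constant on $K_z$ for all but countably many $z$.
\end{theorem}
\begin{proof}
For $x\in B_X$ and rationals $p<q$ let
\[P(x,p,q)=\big(\{x^*\in K\colon x^*(x)<p\},\ \{x^*\in K\colon x^*(x)>q\}\big).\]
By Theorem \ref{thm:ros}(a), each of the countably many families $\{P(x,p,q)\colon x\in B_X\}$ is tame. Apply Lemma \ref{lem:fusion} to them and put
\[K_z=\bigcap_{n\in\omega}U_{z\rest n}=\bigcap_{n\in\omega}\overline{U_{z\rest n}}.\]
These are pairwise disjoint non-empty closed $G_\delta$-sets. If $x\in B_X$ is not constant on $K_z$, then $P(x,p,q)$ cuts $K_z$ for some rationals $p<q$. So $z$ belongs to the countable set $\bigcup_{p<q}Z(P(x,p,q))$.
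\end{proof}

The following corollary contains part (2) of Main Theorem.

\begin{corollary}\label{cor:small}
Let $K$ be a WRN compact space with $w(K)<\frakc$. Then every non-empty closed subspace of $K$ has a $G_\delta$-point, and $K$ is sequentially compact.
\end{corollary}
\begin{proof}
Let $K\subseteq X^*$, where $X$ contains no copy of $\ell_1$, and let $F\subseteq K$ be closed and non-empty. Isolated points are $G_\delta$-points, so assume that $F$ has none. Take the sets $F_z$ given by Theorem \ref{thm:fibers} and a set $D\subseteq X$ of size less than $\frakc$ separating the points of $F$. There are at most $|D|\cdot\omega<\frakc$ many $z$ for which some element of $D$ is non-constant on $F_z$. For every other $z$, the $G_\delta$-set $F_z$ is a singleton.

Now let $\langle y_n\colon n\in\omega\rangle$ be a sequence in $K$. Let $L$ be the closure of its range and $F$ the set of its cluster points. Pick a $G_\delta$-point $y$ of $F$. Since $L\setminus F$ is countable, $y$ is a $G_\delta$-point of $L$ as well. By compactness, $y$ has a countable base of neighborhoods in $L$. Being a cluster point, it is the limit of a subsequence.
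\end{proof}

A Banach space $X$ is a \textit{G\^ateaux differentiability space} if every continuous convex function on an open convex subset of $X$ is G\^ateaux differentiable on a dense subset of its domain. Mazur's classical theorem says that separable spaces have this property, while $\ell_1(\omega_1)$ does not (see \cite{Fab97}). In the absence of $\ell_1$, the property extends to all densities below $\frakc$.

\begin{theorem}\label{thm:gds}
If $X$ contains no copy of $\ell_1$ and $d(X)<\frakc$, then $X$ is a G\^ateaux differentiability space.
\end{theorem}
\begin{proof}
Assume that $X\ne\{0\}$. Continuous convex functions are locally Lipschitz, so it suffices to find one point of differentiability of a Lipschitz convex function $f$ on an open ball $M$. Let $f'(x;h)$ be the one-sided derivative of $f$ at $x$ in the direction $h$. It is upper semicontinuous in $x$, and it is continuous and sublinear in $h$. For $h\in B_X$ and rationals $p<q$, let $P(h,p,q)$ be the pair of open sets
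\[A^0=\{x\in M\colon f'(x;h)<p\},\qquad A^1=\{x\in M\colon -f'(x;-h)>q\}.\]

Choose a subgradient $\varphi(x)$ of $f$ at each $x\in M$. The set $\varphi[M]$ is bounded, and
\[-f'(x;-h)\le\varphi(x)(h)\le f'(x;h).\]
Thus $\varphi(x)(h)<p$ on $A^0$ and $\varphi(x)(h)>q$ on $A^1$. So the two sets are disjoint, and by Theorem \ref{thm:ros}(a) each family $\{P(h,p,q)\colon h\in B_X\}$ is tame. Apply Lemma \ref{lem:fusion}, using a complete compatible metric on $M$. For $z\in 2^\omega$, let $x_z$ be the unique point of $\bigcap_nU_{z\rest n}$.

Suppose that $-f'(x_z;-h)<p<q<f'(x_z;h)$. The one-sided derivatives of the convex function $\lambda\mapsto f(x_z+\lambda h)$ are monotone. Hence $x_z-\lambda h\in A^0$ and $x_z+\lambda h\in A^1$ for all small $\lambda>0$, and so $z\in Z(P(h,p,q))$. It follows that, for each $h\in B_X$, the equality
\[f'(x_z;h)=-f'(x_z;-h)\]
fails for only countably many $z$. As $d(X)<\frakc$, for some $z$ it holds on a dense subset of $B_X$, and therefore for all $h\in X$. Then $f'(x_z;\cdot)$ is linear, so $f$ is G\^ateaux differentiable at $x_z$.
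\end{proof}

We turn to the counterexample. Under $\CH$, the space below is a version of the one of Dow and Pichardo-Mendoza \cite{DP09}. The principle $\Diamond(\fraks)$ was used for related constructions in \cite{GHH18}. We give all the details, since we need to see the generators.

\begin{theorem}\label{thm:example}
Assume $\CH$ or $\Diamond(\fraks)$. There is an infinite compact space $K$ without non-trivial convergent sequences whose points are separated by a tree-like family. In particular, $K$ is WRN.
\end{theorem}
\begin{proof}
Fix surjections $e_\alpha\colon\omega\to\alpha$ for $0<\alpha<\omega_1$. By recursion on $\alpha<\omega_1$ we define functions $h_t\colon\alpha\to2$ for all $t\in2^\alpha$, starting with $h_\emptyset=\emptyset$. Given $t\in 2^\alpha$ with $\alpha>0$, put
\begin{align*}
W^t_\beta&=\{\beta\}\cup\{\gamma<\beta\colon h_{t\rest\beta}(\gamma)\neq t(\beta)\}&&\text{for }\beta<\alpha,\\
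\pi_t(\gamma)&=\min\{n\in\omega\colon\gamma\in W^t_{e_\alpha(n)}\}&&\text{for }\gamma<\alpha.
\end{align*}
Then take a set $S_t\subseteq\omega$, to be specified at the end of the proof, and let $h_t=\chi_{S_t}\circ\pi_t$. The set $W^t_\beta$ depends only on $t\rest(\beta+1)$, so $W^y_\beta$ also makes sense for $y\in2^{\omega_1}$.

The underlying set of $K$ is $2^{\omega_1}$. For $y\in K$ and $t\in2^{\le\omega_1}$ with $t\not\subseteq y$, let $\delta(y,t)$ be the first ordinal at which $y$ and $t$ differ. For $t\in 2^{<\omega_1}$ define $g_t\colon K\to 2$ by
\[g_t(y)=\begin{cases}y(\lh(t))&\text{if }t\subseteq y,\\ h_t(\delta(y,t))&\text{otherwise.}\end{cases}\]
Give $K$ the weakest topology making all $g_t$ continuous. Two distinct points are separated by $g_t$, where $t$ is their longest common initial segment. So $K$ is Hausdorff.

Let $\beta<\lh(t)$. If $t\subseteq y$, then $g_{t\rest\beta}(y)=t(\beta)$. If $t\not\subseteq y$, then
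\[\tag{1}g_{t\rest\beta}(y)\neq t(\beta)\quad\Longleftrightarrow\quad\delta(y,t)\in W^t_\beta.\]
Indeed, both sides are false for $\beta<\delta(y,t)$, both are true for $\beta=\delta(y,t)$, and for $\beta>\delta(y,t)$ both say that $h_{t\rest\beta}(\delta(y,t))\ne t(\beta)$. Thus $\Delta(y,t)=\lh(t)$ if $t\subseteq y$, and $\Delta(y,t)=\delta(y,t)$ otherwise. Once $K$ is known to be compact, this shows that the family $\langle g_t\colon t\in2^{<\omega_1}\rangle$ is tree-like.

\medskip

To prove compactness, let $\mathcal U$ be an ultrafilter on $K$. Define $y\in K$ recursively by $y(\alpha)=\lim_{\mathcal U}g_{y\rest\alpha}$. We show by induction on $\alpha=\lh(t)$ that $\lim_{\mathcal U}g_t=g_t(y)$. For $t\subseteq y$ this is the definition of $y$. Otherwise let $n=\pi_t(\delta(y,t))$. By the inductive hypothesis, the set
\[O=\big\{v\in K\colon g_{t\rest e_\alpha(i)}(v)=g_{t\rest e_\alpha(i)}(y)\text{ for all }i\le n\big\}\]
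belongs to $\mathcal U$. Let $v\in O$. By (1) for $y$, the number $n$ is the least $i$ with $g_{t\rest e_\alpha(i)}(v)\neq t(e_\alpha(i))$. Hence $t\not\subseteq v$, and (1) for $v$ gives $\pi_t(\delta(v,t))=n$. So $g_t(v)=\chi_{S_t}(n)=g_t(y)$ on $O$, as required. Thus $\mathcal U$ converges to $y$.

\medskip

Suppose that $y_k\to y$ in $K$, where $y_k\ne y$ for all $k\in\omega$. Put $\gamma_k=\delta(y_k,y)$ and $b=\{\gamma_k\colon k\in\omega\}$. Let $\sup b<\alpha<\omega_1$ and $t=y\rest\alpha$. For each $\beta<\alpha$ we have $g_{t\rest\beta}(y_k)=t(\beta)$ for large $k$, so by (1) we have $\gamma_k\notin W^t_\beta$ for large $k$. Hence $\pi_t(\gamma_k)\to\infty$. Moreover, the sequence
\[g_t(y_k)=\chi_{S_t}(\pi_t(\gamma_k))\]
converges. We conclude that
\[\tag{2}\pi_{y\rest\alpha}[b]\text{ is infinite and is not split by }S_{y\rest\alpha}\quad\text{whenever }\sup b<\alpha<\omega_1.\]
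It remains to choose the sets $S_t$ so that (2) fails for every $y\in 2^{\omega_1}$ and every countable $b\subseteq\omega_1$.

Under $\CH$, let $\langle b_\alpha\colon\alpha<\omega_1\rangle$ list each countable subset of $\omega_1$ uncountably many times. For $t\in2^\alpha$, the function $\pi_t$ is defined before $S_t$ is needed. Choose $S_t$ splitting $\pi_t[b_\alpha\cap\alpha]$ if this set is infinite, and let $S_t=\omega$ otherwise. Then (2) fails at any $\alpha>\sup b$ with $b_\alpha=b$.

Under $\Diamond(\fraks)$, fix a bijection from $\omega_1$ onto $\omega_1\sqcup(\omega_1\times\omega_1)$. Let $C$ be the club of those infinite $\alpha$ which it maps onto $\alpha\sqcup(\alpha\times\alpha)$. For $\alpha\in C$, each $u\in2^\alpha$ codes a set $b\subseteq\alpha$ and a sequence $\langle W_\beta\colon\beta<\alpha\rangle$ of subsets of $\alpha$. Put
\[F(u)=\Big\{n\in\omega\colon (b\cap W_{e_\alpha(n)})\setminus\bigcup_{i<n}W_{e_\alpha(i)}\neq\emptyset\Big\}\]
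if this set is infinite. In all remaining cases, including $\lh(u)\notin C$, put $F(u)=\omega$. The function $F$ is Borel on each $2^\alpha$. Let $G$ be given for $F$ by $\Diamond(\fraks)$, and run the construction with $S_t=G(\lh(t))$.

Suppose that $y$ and $b$ satisfy (2). Let $f\in2^{\omega_1}$ code $b$ and $\langle W^y_\beta\colon\beta<\omega_1\rangle$. Then $F(f\rest\alpha)=\pi_{y\rest\alpha}[b]$ for all $\alpha\in C$ above $\sup b$. For some such $\alpha$, this set is split by $G(\alpha)=S_{y\rest\alpha}$, contrary to (2).

In both cases $K$ has no non-trivial convergent sequences. It is WRN by Lemmas \ref{lem:tree} and \ref{lem:wrn}.
\end{proof}

For the case $\frakb=\frakc$ we use Koszmider's $T$-algebras \cite{Kos99} (see also \cite{DP13}). We need only the following part of their definition. A $T$-algebra $\aA$ is generated by elements $a_{t\cat i}$, where $i\in 2$ and $t$ runs through a tree of nodes, in such a way that:
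\begin{itemize}[itemsep=1mm]
\item $a_{t\cat0}$ is the complement of $a_{t\cat1}$,
\item if $\aA_t$ is the subalgebra generated by $\{a_{t\rest(\beta+1)}\colon\beta<\lh(t)\}$, then each ultrafilter of $\aA_t$ omitting one of these generators extends uniquely to the subalgebra generated by $\aA_t$ and $a_{t\cat0}$.
\end{itemize}

\begin{theorem}\label{thm:talg}
If $\aA$ is a $T$-algebra, then the points of $St(\aA)$ are separated by a tree-like family. In particular, $St(\aA)$ is WRN.
\end{theorem}
\begin{proof}
For $x\in St(\aA)$ let $g_t(x)=i$ if $a_{t\cat i}\in x$. These functions are continuous and separate points. We show by induction on $\lh(t)$ that $\Delta(x,t)=\Delta(y,t)=\beta<\lh(t)$ implies $g_t(x)=g_t(y)$.

We have $g_{t\rest\gamma}(x)=g_{t\rest\gamma}(y)$ for $\gamma\le\beta$ by the definition of $\Delta$, and for $\beta<\gamma<\lh(t)$ by the inductive hypothesis. So $x\cap\aA_t=y\cap\aA_t$. This ultrafilter omits $a_{t\rest(\beta+1)}$, and hence $g_t(x)=g_t(y)$. The last assertion follows from Lemmas \ref{lem:tree} and \ref{lem:wrn}.
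\end{proof}

\begin{proof}[Proof of Main Theorem]
Part (2) was proved in Corollary \ref{cor:small}. For (1), we first find an infinite compact space $K$ without non-trivial convergent sequences whose points are separated by a tree-like family $\langle g_t\colon t\in T\rangle$. Under $\CH$ or $\Diamond(\fraks)$, use Theorem \ref{thm:example}. Under $\frakb=\frakc$, Dow and Shelah \cite{DS13} proved that there is a $T$-algebra whose Stone space is infinite and has no non-trivial convergent sequences, so Theorem \ref{thm:talg} applies. Their result is used only in this case.

Let $L$ be the closure of a countably infinite subset of $K$. The family $\gG=\{g_t\rest L\colon t\in T\}$ has size at most $\frakc$ and separates the points of $L$. By Lemma \ref{lem:tree} it contains no infinite independent sequence. Lemma \ref{lem:wrn} embeds $L$ into the dual of a Banach space $X$ without copies of $\ell_1$ such that $d(X)\le\frakc$. Since $L$ is not sequentially compact, part (2) gives $d(X)\ge w(L)\ge\frakc$.
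\end{proof}

\section{Concluding remarks}

We close with two consequences of Corollary \ref{cor:small}, a remark on forcing, and the questions that remain.

\subsection{Cardinal characteristics}

The least weight of a compact space which is not sequentially compact is $\fraks$ \cite{Boo74}. Excluding $\ell_1$ raises the corresponding number to $\frakc$.

\begin{corollary}
In $\ZFC$, $\frakc$ is the least density of a Banach space which contains no copy of $\ell_1$ and whose dual ball is not weak* sequentially compact.
\end{corollary}
\begin{proof}
The lower bound is Corollary \ref{cor:small}. By \cite{HO78}, there are a space $X$ without copies of $\ell_1$ and a sequence in $B_{X^*}$ with no weak* convergent subsequence. For each subsequence choose a vector on which it diverges. The closed span of these vectors has density at most $\frakc$ and is as required.
\end{proof}

There is also a purely combinatorial consequence. A family of subsets of $\omega$ is \textit{splitting} if each infinite subset of $\omega$ is split by one of its members.

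\begin{corollary}
Every splitting family $\mathcal S$ of size less than $\frakc$ has an infinite independent subfamily.
\end{corollary}
\begin{proof}
Let $K$ be the closure in $2^{\mathcal S}$ of the points $y_n=\langle\chi_S(n)\colon S\in\mathcal S\rangle$, $n\in\omega$. If $\mathcal S$ has no infinite independent subfamily, then Lemma \ref{lem:wrn}, applied to the coordinate functions, shows that $K$ is WRN. By Corollary \ref{cor:small}, some subsequence $\langle y_n\colon n\in N\rangle$ converges. Then no member of $\mathcal S$ splits $N$.
\end{proof}

\subsection{Ground model algebras}

The spaces in \cite{Bre06,MSZ26} are Stone spaces of ground model algebras which keep their properties in a Sacks extension. Lemma \ref{lem:fusion} shows that our examples behave in the opposite way.

Let $\aA$ be an atomless Boolean algebra generated by a set with no infinite independent subset. Apply the lemma to $St(\aA)$ and to the pairs formed by a generator and its complement. One more shrinking at each level makes the sets $U_\sigma$ clopen. Countable closed subsets of $2^\omega$ gain no points in a generic extension, so a new real $z$ lies in no set $Z(P)$. The sets $U_{z\rest n}$ then generate an ultrafilter of $\aA$, which is a non-isolated point of countable character. Hence any forcing which adds a real adds a non-trivial convergent sequence to $St(\aA)$.

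\subsection{Weaker assumptions}

A model in which Question has a positive answer would have to satisfy $\frakb<\frakc$ and the negation of $\Diamond(\fraks)$. We do not know whether there is one.

\begin{question}
Does $\fraks=\omega_1$ imply that there is a WRN Efimov space?
\end{question}

\begin{question}
If there is an Efimov space, must there be a WRN one?
\end{question}

\end{document}
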